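\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3cm,bottom=2.5cm,right=2.5cm,top=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\cO{\mathcal{O}}
\newcommand\cL{\mathcal{L}}
\newcommand\cF{\mathcal{F}}
\newcommand\cA{\mathcal{A}}
\newcommand\cM{\mathcal{M}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cR{\mathcal{R}}
\newcommand\su{\mathcal{SU}_C(r)}
\newcommand\tS{\widetilde{S}}
\newcommand\hY{\widehat{Y}}
\newcommand\pic{\operatorname{Pic}}

\begin{document}

\begin{center}
{\LARGE On the fibers of the rational maps from moduli spaces of vector bundles to linear series}\\[4pt]
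{\small A biregular structure theorem for $\su$ and the moduli of point sets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Let $\su$ be the moduli space of semistable bundles of rank $r$ and trivial determinant on a smooth complex curve $C$ of genus $g>1$. A divisor $D$ of degree $g$ defines a linear map $\su\dashrightarrow|rD|$, whose general fiber is known to be birational to the GIT quotient $Y$ of $rg$ points in $\PP^{r-1}$. We show that the fiber over every reduced divisor is isomorphic to the complement of an explicit hyperplane section of $Y$. The normalization of its closure is isomorphic to $Y$ in exactly three cases. In rank 2, on a Petri curve, it is a small contraction of an iterated blow-up of $\cM_{0,2g}^{GIT}$ along smooth Brill--Noether loci, and for $g\geq5$ this single variety determines both the curve and the divisor. Finally, the generic fiber is retract rational over the function field of $|rD|$ only for $r=g=2$.
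\end{abstract}

\section{Introduction}

Describing a vector bundle on a curve as a modification of the trivial bundle at finitely many points is as old as the subject, since it is the point of view of Weil's matrix divisors \cite{We}. Let $C$ be a smooth projective complex curve of genus $g\geq2$. For $r\geq 2$, let $\su$ be the moduli space of semistable bundles of rank $r$ and trivial determinant on $C$, and let $\cL$ be its determinant bundle. In low rank and genus these spaces are classical: $\mathcal{SU}_C(2)$ is $\PP^3$ in genus 2, and it is the Coble quartic for a non-hyperelliptic curve of genus 3 \cite{NR1,NR2}.

The moduli spaces of point sets are equally classical \cite{DO}. We shall be concerned with
$$Y=(\PP^{r-1})^{rg}/\!/SL_r,$$
polarized by the class $H$ of multilinear invariants. For $r=2$ this is the compactification $\cM_{0,2g}^{GIT}$ of the moduli space of $2g$-pointed rational curves.

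Alzati and Bolognesi \cite{AB} linked the two theories. For $C$ non-hyperelliptic or of genus 2, and $D$ effective of degree $g$, they constructed a linear projection $\mathcal{SU}_C(2)\dashrightarrow|2D|$ whose general fiber is birational to $\cM_{0,2g}$. They identified the closure of that fiber with $\cM_{0,2g}^{GIT}$ for $g\leq3$, and observed that pencils of degree $g-1$ obstruct their identification for $g\geq 4$. Bolognesi and Brivio \cite{BB} extended the birational statement to every rank: a birational model of $\su$, made of coherent systems, has a fibration with general fiber $Y$. Bolognesi and Fern\'andez Vargas \cite{BF} treated hyperelliptic curves in rank 2.

In this paper we describe the fibers inside $\su$ itself, up to isomorphism. Let $D$ be any divisor of degree $g$. The map in question,
$$p_D:\su\dashrightarrow|rD|\cong\PP^{(r-1)g},$$
sends $E$ to the zero divisor of $s_1\wedge\dots\wedge s_r$, where the $s_i$ are a basis of $H^0(E(D))$. It is defined on the open set $U_D$ where $H^0(E(D-x))=0$ for some $x\in C$, and its fibers are always taken in $U_D$.

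\begin{theorem}\label{main}
Let $C$ be any smooth curve of genus $g\geq2$, let $r\geq2$, and let $D$ be any divisor of degree $g$. Then:
\begin{enumerate}[\upshape (i)]
\item The map $p_D$ is given by a subsystem of $|\cL|$ whose base locus is the complement of $U_D$. The morphism $p_D:U_D\to|rD|$ is affine, flat and surjective, and all its fibers are integral.
\item Let $N=p_1+\dots+p_{rg}\in|rD|$ be any reduced divisor, and let $\kappa_i\in H^0(K)^*$ represent the canonical image of $p_i$. Then
$$p_D^{-1}(N)\cong Y\setminus\{\vartheta_N=0\},\qquad
\vartheta_N(v_1,\dots,v_{rg})=\det(v_1\otimes\kappa_1,\dots,v_{rg}\otimes\kappa_{rg}).$$
\item The bundle corresponding to $([v_1],\dots,[v_{rg}])$ is the twist by $\cO_C(-D)$ of the dual of the kernel of the map $\cO_C^{\oplus r}\to\cO_N$ defined by the $v_i$.
\end{enumerate}
\end{theorem}

From now on $N$ is reduced. Let $S_N$ be the closure of $p_D^{-1}(N)$ in $\su$, let $\tS_N$ be its normalization, and let $\psi_N:Y\dashrightarrow S_N$ be the birational map of Theorem \ref{main}.

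\begin{theorem}\label{three}
For every reduced $N$ the following are equivalent:
\begin{enumerate}[\upshape (a)]
\item $\psi_N$ is a morphism;
\item $\tS_N$ and $Y$ are isomorphic as abstract varieties;
\item $(r,g)=(2,2)$, or $(r,g)=(3,2)$, or $(r,g)=(2,3)$ and $C$ is not hyperelliptic.
\end{enumerate}
\end{theorem}

In rank 2 we can say what replaces $Y$. For $d<g$, let $Z_d\subset\cM_{0,2g}^{GIT}$ be the set of configurations $q=(q_i)$ for which some morphism $\varphi:C\to\PP^1$ satisfies
$$\deg\varphi+\#\{i:\varphi(p_i)\neq q_i\}\leq d.$$
Recall that $C$ is a \emph{Petri curve} if $H^0(A)\otimes H^0(K\otimes A^{-1})\to H^0(K)$ is injective for every line bundle $A$. The general curve is a Petri curve \cite{Gi}.

\begin{theorem}\label{blowup}
Let $r=2$ and let $N$ be any reduced divisor in $|2D|$.
\begin{enumerate}[\upshape (i)]
\item The map $\psi_N$ becomes a morphism $\widehat\psi:\hY\to S_N$ after successive blow-ups of $\cM_{0,2g}^{GIT}$, one for each $d=\operatorname{gon}(C),\dots,g-1$, with center lying over $Z_d$. If $E_d$ is the pull-back to $\hY$ of the corresponding exceptional divisor, then
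$$\widehat\psi^*\cL=H-\sum_d(g-d)E_d.$$
\item Let $C$ be a Petri curve of genus $g\geq4$, so that $\operatorname{gon}(C)=\lceil g/2\rceil+1$. Then the center of index $d$ is the strict transform of $Z_d$, and it is smooth of dimension $2d-g-2$. The morphism $\hY\to\tS_N$ contracts no divisor, and
$$\tS_N=\operatorname{Proj}\bigoplus_{k\geq0}\bigl\{f\in H^0(Y,kH):\ \operatorname{mult}_qf\geq k(g-d)\text{ for all }d\text{ and }q\in Z_d\bigr\}.$$
\end{enumerate}
\end{theorem}

These varieties are all birational to $\cM_{0,2g}$, but their isomorphism class varies as much as it possibly can.

\begin{theorem}\label{torelli}
Let $r=2$, let $C,C'$ be Petri curves of genus $g\geq5$, and let $N\subset C$ and $N'\subset C'$ be reduced divisors of degree $2g$. Then $\tS_N\cong\tS_{N'}$ if and only if $(C,N)\cong(C',N')$. This fails for $g\leq4$.
\end{theorem}

Bolognesi and Brivio hoped that their fibration would shed light on the rationality of $\su$. Our last result shows that its fibers cannot be rationally parametrized in a uniform way, even stably.

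\begin{theorem}\label{generic}
For all $C$ and $D$, the generic fiber of $p_D$ is retract rational over $\CC(|rD|)$ if and only if $(r,g)=(2,2)$.
\end{theorem}

For $r=2$ this follows from a monodromy argument and the known obstruction for forms of $\overline{\cM}_{0,n}$ \cite{FR,HTZ}; we give a proof for all ranks. The theorem does not decide whether $\su$ is rational over $\CC$, and we have no result on that question. Nor do we have an analogue of Theorem \ref{blowup} for $r>2$.

Our main tool is the family of modifications of the trivial bundle along $N$ used in \cite{AB,BB}. In rank 2 we remove its non-semistable members by elementary modifications, following Langton \cite{La} and Bertram's resolution of the extension map \cite{Be}. The new point is that the transversality needed for this process follows from the Petri condition, whatever $N$ is.

A word on notation. We identify $E\in\su$ with $F=E(D)$, so our bundles have degree $n=rg$ and determinant $\cO_C(rD)$. In particular $S_N$ depends only on $(C,N)$. Projective spaces parametrize lines, and $K$ is the canonical bundle of $C$.

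\medskip
\textbf{Description of contents.} Section 2 collects the facts we need on theta functions and point sets. In Section 3 we study $p_D$ and prove Theorem \ref{main}. Section 4 isolates the three cases of Theorem \ref{three}. Sections 5 and 6 deal with rank 2 and contain the proofs of Theorems \ref{blowup} and \ref{torelli}. The generic fiber is treated in Section 7.

\section{Moduli of vector bundles and moduli of point sets}

\subsection{Vector bundles and theta functions}\label{thetas}

The variety $\su$ is projective and locally factorial, and $\pic(\su)=\ZZ\cL$ \cite{DN}. Fix $x\in C$. For a family $\cF$ on $C\times T$ of rank $r$ bundles with determinant $\cO_C(rD)$, set
$$\lambda(\cF)=\det R\pi_*(\cF(-x))^{-1},$$
where $\pi$ is the projection to $T$. If all members are semistable, $\lambda(\cF)$ is the pull-back of $\cL$.

A bundle $W$ of rank $k$ and determinant $\cO_C(-kx)$ defines a section $\theta_W$ of $\lambda(\cF)^k$, functorial in $\cF$, and a corresponding section of $\cL^k$. It vanishes at $t$ if and only if $H^0(\cF_t\otimes W)\neq0$. By Riemann--Roch it therefore vanishes at every non-semistable member. For a suitable $k$ the sections $\theta_W$ generate $\cL^k$ \cite{Fa,LP}. For any $y\in C$ we write $\theta_y\in H^0(\cL)$ for the section attached to $\cO_C(-y)$.

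\subsection{The GIT quotients}

Let $V=\CC^r$ and $X=\PP(V)^n$. A point $q=(q_i)\in X$ is GIT semistable if every $k$-dimensional subspace of $V$ contains at most $kg$ of the $q_i$. It is stable if these inequalities are strict for $0<k<r$ \cite{DO}. By Edmonds' theorem \cite{Ed}, $q$ is semistable exactly when it can be partitioned into $g$ bases. So products of $g$ determinants generate $\cO(1,\dots,1)$ on $X^{ss}$, and this line bundle descends to an ample line bundle $H$ on $Y$.

\begin{lemma}\label{picY}
$\pic(Y)=\ZZ H$.
\end{lemma}

\begin{proof}
A line bundle on $Y$ is determined by its linearized pull-back to $X^{ss}$. This is some $\cO(a_1,\dots,a_n)$ with its unique $SL(V)$-linearization, and stabilizers act trivially on its fibers. Split the indices into $r$ blocks of size $g$, and put the $j$-th block at the $j$-th coordinate point. This configuration is semistable and fixed by the diagonal torus, so the sums of the $a_i$ over the blocks are equal. As this holds for every splitting, all the $a_i$ are equal.
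\end{proof}

For $r=2$ the stable locus $X^s$ is a principal $PGL(V)$-bundle over a smooth open subset of $Y$. If moreover $g\geq3$, then $K_Y=-2H$ and every automorphism of $Y$ is a permutation of the $2g$ points \cite{BM}.

\subsection{The bundle attached to a point set}

Let $N=p_1+\dots+p_n$ be reduced. For $q=([v_i])\in X$, let $F_q\subset V\otimes\cO_C(N)$ be the sheaf of sections whose polar part at $p_i$ is a multiple of $v_i$. It is the dual of the kernel of the map $V^*\otimes\cO_C\to\cO_N$ given by the $v_i$, and it fits in a sequence
\begin{equation}\label{Fq}
0\to V\otimes\cO_C\to F_q\to\bigoplus_i\CC v_i\otimes T_{p_i}C\to0.
\end{equation}
The $F_q$ form an equivariant family $\cF$ over $X$, and (\ref{Fq}) gives $\lambda(\cF)=\cO(1,\dots,1)$.

Suppose that $r=2$. The line bundle quotients of $F_q$ and of $V\otimes\cO_C$ correspond to each other, since they are determined at the generic point of $C$. Hence they correspond to morphisms $\varphi:C\to\PP(V)$, possibly constant. Near $p_i$ the bundle $F_q$ is generated by $V$ and $v_i/z$, where $z$ is a local coordinate. So the quotient attached to $\varphi$ is
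\begin{equation}\label{quot}
A=\varphi^*\cO(1)\otimes\cO_C(G),\qquad G=\sum_{\varphi(p_i)\neq q_i}p_i.
\end{equation}
If $q\in X^{ss}$ and $\varphi$ is constant, then $\deg A\geq g$. If $\varphi$ is not constant, at most $\deg A$ of the $q_i$ coincide. We obtain the following.

\begin{lemma}\label{Zd}
Let $r=2$ and $d<g$. Then $Z_d$ is the image of the closed set of those $q\in X^{ss}$ for which $F_q$ has a line bundle quotient of degree at most $d$. It consists of stable configurations, and it is non-empty if and only if $d\geq\operatorname{gon}(C)$.
\end{lemma}

\section{A projection in $\su$ and its fibers}

We call a bundle $F$ of rank $r$ and determinant $\cO_C(rD)$ \emph{regular} if $H^0(F(-y))=0$ for some $y\in C$. A regular bundle is semistable, and $U_D$ is the complement of the common zeros of the $\theta_y$. Since $\chi(F(-y))=0$, the bundle $F$ is regular if and only if $H^1(F)=0$ and the evaluation $H^0(F)\otimes\cO_C\to F$ is injective.

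In a family of regular bundles, $\pi_*\cF$ is locally free of rank $r$ and commutes with base change. The determinant of the evaluation map thus defines the morphism $p_D:U_D\to|rD|$. Its surjectivity comes from the next lemma, which is in the spirit of the marriage theorem.

\begin{lemma}\label{hall}
Let $F$ be a vector bundle and $R$ an effective divisor such that
$$h^1(F(R'))\leq\deg R-\deg R'\quad\text{for all }0\leq R'\leq R.$$
Then there is an inclusion $F\subset F'$ of bundles of the same rank, whose determinant has divisor $R$, such that $H^1(F')=0$.
\end{lemma}

\begin{proof}
We use induction on $\deg R$, the case $R=0$ being clear. Take $y\in R$ and a general line $\ell$ in the fiber $F_y$. Let $F_\ell\subset F(y)$ be the sheaf of sections with polar part in $\ell$. For $R'\leq R-y$, consider the coboundary $F(R'+y)_y\to H^1(F(R'))$. If it is non-zero, then $h^1(F_\ell(R'))=h^1(F(R'))-1$. If it is zero, then $h^1(F_\ell(R'))=h^1(F(R'+y))$. In both cases
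$$h^1(F_\ell(R'))\leq\deg R-1-\deg R'.$$
There are finitely many $R'$, so the induction hypothesis applies to $F_\ell$ and $R-y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: surjectivity.} Let $R\in|rD|$ be arbitrary and let $0\leq R'\leq R$. If $h^0(K(-R'))>0$, Clifford's theorem gives $h^0(K(-R'))\leq g-\frac12\deg R'$. As $r\geq2$, in every case
$$r\,h^1(\cO_C(R'))\leq rg-\deg R'.$$
Lemma \ref{hall}, applied to $V\otimes\cO_C$, yields a regular bundle $F$ with $p_D(F)=R$.

\textbf{Step 2: linearity.} For a family of regular bundles, $R\pi_*\cF(-y)$ is represented by $\pi_*\cF\to\cF_y$. Hence the hyperplane of divisors through $y$ pulls back to the divisor of $\theta_y$ on $U_D$. The divisors of the $\theta_y$ on $\su$ are irreducible, since $\cL$ generates the class group, and by Step 1 they are not all equal. So the complement of $U_D$ has codimension at least two, and $p_D$ is given by the span of the $\theta_y$. Since $\cL$ is ample, $p_D$ is affine.

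\textbf{Step 3: flatness.} Let $\cQ$ be the Quot scheme of subsheaves of colength $n$ of $V^*\otimes\cO_C$. It is smooth of dimension $rn$. By duality it parametrizes inclusions $V\otimes\cO_C\subset F$, and the determinant gives a morphism $\delta:\cQ\to C^{(n)}$.

Such an inclusion is a composition of $n$ inclusions of colength one. So each fiber of $\delta$ is the image of a tower of $n$ bundles with fiber $\PP^{r-1}$, and it is irreducible of dimension at most $(r-1)n$. It follows that $\delta$ is flat with Cohen--Macaulay fibers. Moreover $\delta$ is smooth along its section $R\mapsto\cO_C^{\oplus r-1}\oplus\cO_C(R)$. Hence its fibers are integral.

Let $\cQ^\circ\subset\delta^{-1}(|rD|)$ be the open subset where $H^1(F)=0$. It represents regular bundles with a basis of global sections. On the other hand, the usual construction presents $U_D$ as a good quotient of the scheme $\cR$ of regular bundles with a basis of $H^0(F(mx))$, for some $m\gg0$. The scheme of regular bundles with both bases is a principal bundle, under general linear groups, over $\cQ^\circ$ and over $\cR$. Thus $\cR\to|rD|$ is flat with integral fibers. Invariants of a reductive group form a direct summand and commute with base change, so the same holds for $p_D$. This proves (i). It also shows that the affine scheme $p_D^{-1}(N)$ has coordinate ring
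$$H^0(\cQ^\circ\cap\delta^{-1}(N),\cO)^{GL(V)}.$$

\textbf{Step 4: the fiber over a reduced divisor.} The family (\ref{Fq}) embeds $X$ as a closed subscheme of $\cQ$, with the same points as the reduced scheme $\delta^{-1}(N)$. So $\delta^{-1}(N)=X$. The coboundary of (\ref{Fq}) is a map between spaces of dimension $n$. It sends a generator of the $i$-th summand to
$$v_i\otimes\kappa_i\in V\otimes H^1(\cO_C)=V\otimes H^0(K)^*,$$
and its cokernel is $H^1(F_q)$. Therefore $\cQ^\circ\cap X=\{\vartheta_N\neq0\}$. The ring of invariants of this affine variety is the coordinate ring of $Y\setminus\{\vartheta_N=0\}$, which proves (ii) and (iii).
\end{proof}

\section{The closed fibers: three exceptional cases}

The question is whether GIT semistability of $q$ implies semistability of $F_q$. A counterexample for $r=2$ and $g>3$ appears in \cite{BB}. Here is the complete answer.

\begin{proposition}\label{ss}
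Let $N$ be reduced. The bundle $F_q$ is semistable for all $q\in X^{ss}$ if and only if condition {\upshape(c)} of Theorem \ref{three} holds.
\end{proposition}

\begin{proof}
For $r=2$ this is Lemma \ref{Zd}, since (c) then means that $C$ has no pencil of degree at most $g-1$.

Let $(r,g)=(3,2)$, and suppose that $F_q$ is not semistable. Then it has a stable quotient $A$ of slope less than 2, and the image of $\sigma:V\to H^0(A)$ generates $A$ generically. Moreover $\sigma(v_i)$ vanishes at $p_i$ for all $i$.

If $A$ has rank 1, then $\deg A\leq1$ and $\ker\sigma$ has dimension 2. It contains at least five of the six $v_i$, so $q\notin X^{ss}$.

If $A$ has rank 2, then $\deg A\leq3$ and $h^0(\det A)\leq2$. Hence some $v\wedge w\neq0$ lies in the kernel of $\bigwedge^2V\to H^0(\det A)$. If $\sigma$ were injective, $\sigma(v)$ and $\sigma(w)$ would lie in a line subbundle of degree at least 2, contradicting stability. So $\ker\sigma$ is a line $\ell$. The determinant of $(V/\ell)\otimes\cO_C\to A$ vanishes at each $p_i$ with $q_i\neq\ell$. Thus at least three of the $q_i$ equal $\ell$, and again $q\notin X^{ss}$.

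Finally let $r\geq3$ and $(r,g)\neq(3,2)$. By the existence theorem of Brill--Noether theory \cite[Ch.~V]{ACGH} there is a non-degenerate morphism $\varphi:C\to\PP(V)$ of degree $d\leq g+r-1-\lfloor g/r\rfloor$. In our range this implies $d<(r-1)g$. Set $q_i=\varphi(p_i)$. Then $F_q$ contains $\varphi^*\cO(-1)\otimes\cO_C(N)$, which has degree $rg-d>g$. So $F_q$ is not semistable.

It remains to check that $q\in X^{ss}$. Suppose that a subspace of dimension $k$ contains $m$ of the $q_i$. If $k=r-1$, then $m\leq d<kg$. If $1\leq k\leq r-2$, the linear forms vanishing on the subspace give $r-k\geq2$ independent sections of a line bundle of degree $d-m$. Since $C$ is not rational, $d-m\geq r-k$. Hence $m\leq g+k-1\leq kg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Proposition \ref{ss} shows that (c) implies (a). If (a) holds, then $\psi_N^*\cL$ is big, hence ample by Lemma \ref{picY}. So $\psi_N$ is finite and birational, and (b) follows because $Y$ is normal.

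Suppose that (c) fails, and let $s=\dim Y$. Choose $k$ such that the $\theta_W$ generate $\cL^k$. Their pull-backs under $\psi_N$ are the sections of $kH$ defined by the family $\cF$. By Section \ref{thetas} and Proposition \ref{ss}, these sections have a common zero. Let $Y'$ be the normalized blow-up of their base ideal and $E\neq0$ its exceptional divisor. The class $L=H-\frac1kE$ is nef, $H+L$ is ample, and $L^s=\cL^s\cdot S_N$. In the identity
$$H^s-L^s=\frac1k\sum_{i=0}^{s-1}E\cdot H^i\cdot L^{s-1-i}$$
all terms are non-negative. They are not all zero, since $E\cdot(H+L)^{s-1}>0$. Thus $\tS_N$ carries an ample line bundle of degree less than $H^s$. By Lemma \ref{picY} the variety $Y$ carries none, so (b) fails.
\end{proof}

\begin{remark}
In the two cases of rank 2 the normalization is unnecessary. For $g=2$ the curve $S_N\subset\PP^3$ has degree one. For $g=3$, the variety $S_N\subset\PP^7$ is the birational image of the Segre cubic under a base point free subsystem of $|H|$, and a proper subsystem would give a triple cover of $\PP^3$. So \cite[Thm.~1.2]{AB} holds for every $D$ and every reduced $N$.
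\end{remark}

\section{The rank 2 case: blowing up pencils in $\cM_{0,2g}^{GIT}$}

In this section and the next one, $r=2$.

\subsection{Elementary modifications}

A non-semistable bundle $F$ has a unique Harder--Narasimhan sequence
$$0\to B\to F\to A\to0,\qquad d=\deg A<g.$$
We call $d$ the \emph{type} of $F$. The space $H^1(A\otimes B^{-1})$ has dimension $3g-1-2d$, and it classifies extensions in the opposite direction,
\begin{equation}\label{ext}
0\to A\to F_e\to B\to0.
\end{equation}
A family over a smooth variety $T$ is \emph{transverse} if, at every non-semistable member $\cF_t$, the Kodaira--Spencer map followed by the natural projection,
$$T_tT\to H^1(\mathcal{E}nd\,\cF_t)\to H^1(A\otimes B^{-1}),$$
is surjective. We denote this composition by $\tau_t$.

\begin{lemma}\label{modif}
Let $d<g$. Let $\cF$ be a family over an integral variety $T$ whose general member is semistable and which has no member of type less than $d$. The members of type $d$ form a closed subscheme $Z\subset T$. Let $T'$ be the blow-up of $T$ along $Z$, with exceptional divisor $E$. There is a family $\cF'$ over $T'$, equal to $\cF$ away from $E$, with the following properties.
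\begin{enumerate}[\upshape (i)]
\item Every member over $E$ is a non-split extension {\upshape(\ref{ext})}. No member of $\cF'$ has type less than $d+1$.
\item $\lambda(\cF')=\lambda(\cF)\otimes\cO(-(g-d)E)$.
\item Suppose that $T$ is smooth and $\cF$ is transverse. Then $Z$ is smooth of codimension $3g-1-2d$, or empty. For $z\in Z$, the map $\tau_z$ identifies the fiber $P_z$ of $E$ with $\PP H^1(A\otimes B^{-1})$, and $\cF'$ restricts to the universal extension on $P_z$. The family $\cF'$ is transverse; at points of $P_z$, the map $\tau$ is surjective already on the tangent space of $P_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the relative Quot scheme of quotients of rank 1 and degree $d$. These quotients are line bundles, as $d$ is minimal. Each non-empty fiber of $Z\to T$ is one reduced point, because the Harder--Narasimhan sequence is unique and $\operatorname{Hom}(B,A)=0$. So the proper map $Z\to T$ is a closed immersion. Let $\cA$ be the pull-back of the universal quotient to $C\times E$, and let $\cF'$ be the kernel of $\cF\to\cA$ on $C\times T'$. It is locally free.

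(i) Given $t'\in E$, choose an arc $\operatorname{Spec}\CC[[t]]\to T'$ through $t'$ that meets $E$ with finite multiplicity $\mu$. Along this arc the quotient $A$ extends modulo $t^\mu$, but not modulo $t^{\mu+1}$. Choose local frames $(e_1,e_2)$ of $\cF$ in which $e_1$ spans the kernel of the quotient modulo $t^\mu$. Then $(e_1,t^\mu e_2)$ are frames of $\cF'$, and the transition matrices of $\cF$ and $\cF'$ have the form
$$\begin{pmatrix}b&u\\t^\mu c&a\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}b&t^\mu u\\c&a\end{pmatrix}.$$
So $\cF'_{t'}$ is an extension (\ref{ext}) with cocycle $c$ modulo $t$. If this were a coboundary, a change of frames $e_1\mapsto e_1+t^\mu fe_2$ would extend $A$ modulo $t^{\mu+1}$. Hence the extension does not split. A line subbundle of degree at least $\deg B$ would split it, so $\cF'_{t'}$ is not of type at most $d$.

(ii) The complex $R\pi_*\cA(-x)$ on $E$ has rank $d-g$. Its direct image on $T'$ therefore has determinant $\cO((d-g)E)$, and the formula follows from the definition of $\cF'$.

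(iii) By the deformation theory of quotients, $Z$ is locally defined by $h^1(A\otimes B^{-1})$ equations and has tangent space $\ker\tau_z$. So it is smooth, with normal space $H^1(A\otimes B^{-1})$. For $\mu=1$ the cocycle $c$ above represents the image under $\tau_z$ of the tangent vector of the arc. This identifies the family on $P_z$.

Let $e\in P_z$ be such that $F_e$ is not semistable, with Harder--Narasimhan sequence $0\to B'\to F_e\to A'\to0$. The maps $B'\to B$ and $A\to A'$ are non-zero, because $B'\neq A$. On the variations of $e$, the map $\tau_e$ is induced by the resulting injection $A\otimes B^{-1}\to A'\otimes B'^{-1}$. An injection of line bundles is surjective on $H^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blowup} {\upshape(i)}]
By Lemma \ref{Zd} we may apply Lemma \ref{modif} to the family $\cF$ on $X^{ss}$, successively for $d=\operatorname{gon}(C),\dots,g-1$. All members of the last family are semistable, and its line bundle $\lambda$ is given by part (ii) of the lemma. The construction is equivariant and all centers lie over $X^s$, which is a principal bundle over its image. So the blow-ups, the classifying morphism and the formula descend to $Y$.
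\end{proof}

\subsection{Petri curves}

Now let $C$ be a Petri curve of genus $g\geq4$, and put $\rho_d=2d-g-2$. We use the following consequences of the Petri condition \cite[Ch.~III--V]{ACGH}. The pencils of degree $d\leq g$ form a smooth variety of dimension $\rho_d$, which is empty if $\rho_d<0$. The line bundles of degree $d$ with $k$ sections form a set of dimension at most $g-k(g-d+k-1)$. By the base point free pencil trick, $H^1(\varphi^*\cO(2))=0$ for every non-constant $\varphi:C\to\PP^1$.

We also use a standard description of the extensions (\ref{ext}) \cite[Prop.~1.1]{LN}. The curve $C$ maps to $P_z=|K\otimes B\otimes A^{-1}|^*$. For an effective divisor $R$, the subsheaf $B(-R)\subset B$ lifts to $F_e$ if and only if $e$ lies in the span $\langle R\rangle$.

\begin{lemma}\label{petri}
The family $\cF$ on $X^{ss}$ is transverse. With the notation {\upshape(\ref{quot})} for the Harder--Narasimhan quotient of $F_q$, and for $p_i\notin G$, the map $\tau_q$ sends the direction in which only $q_i$ moves to the point $p_i\in C$.
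\end{lemma}

\begin{proof}
Let $v_i,w$ be a basis of $V$. Near $p_i$ the bundle $F_q$ has the frame $(v_i/z,w)$, and moving $q_i$ deforms it to $((v_i+\epsilon w)/z,w)$. The Kodaira--Spencer class is therefore the coboundary of the polar part $\nu/z$, where $\nu(v_i/z)=w$ and $\nu(w)=0$. If $p_i\notin G$, then $w$ generates $A$ at $p_i$, so the component $B\to A$ of $\nu$ does not vanish there. This proves the second assertion.

It follows that the image of $\tau_q$ contains the kernel of
$$H^1(A\otimes B^{-1})\to H^1(A\otimes B^{-1}(N-G)).$$
Since $A\otimes B=\cO_C(N)$, we have $A\otimes B^{-1}(N-G)=\varphi^*\cO(2)\otimes\cO_C(G)$. As $\varphi$ is not constant, the group on the right is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blowup} {\upshape(ii)}]
\textbf{Step 1: the centers.} By Lemmas \ref{modif} and \ref{petri}, the center of index $d$ is smooth of dimension $2g-3-(3g-1-2d)=\rho_d$. It contains $Z_d\setminus Z_{d-1}$, which is non-empty by (\ref{quot}): take $\varphi$ of minimal degree and choose $G$ of the complementary degree.

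Suppose that a component of this center lies in the exceptional locus of the previous blow-ups. Let $j<d$ be the last index for which its general point lies over the center of index $j$. Near that point no later blow-up has taken place. By the last assertion of Lemma \ref{modif}, the component is transversal to $E_j$ there. This is absurd, since it is contained in $E_j$.

So the center is the strict transform of $Z_d$, and each $E_d$ is reduced. Its components measure multiplicity along the components of $Z_d\setminus Z_{d-1}$. Since $\hY$ is normal, $\tS_N=\operatorname{Proj}\bigoplus_kH^0(\hY,\widehat\psi^*\cL^k)$, and part (i) gives the stated formula.

A divisor contracted by $\widehat\psi$ must miss $p_D^{-1}(N)$. Hence it is a component of some $E_d$, or of the strict transform of $\{\vartheta_N=0\}$. We exclude these in turn.

\textbf{Step 2: the exceptional divisors.} In $Z_d\setminus Z_{d-1}$, the locus where $\deg G=j$ has dimension at most $\rho_{d-j}+j=\rho_d-j$. The locus where $G=0$ and $h^0(A)=k\geq3$ has dimension at most
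$$g-k(g-d+k-1)+2(k-2)=\rho_d-(k-2)(g-d+k-1)<\rho_d.$$
So at a general point $z$ of any component, $G=0$ and the pencil is complete. In particular $A$ determines $z$.

Put $m=g-d$, so that $\dim P_z=g+2m-2$ and $2m\leq g-2$. A line subbundle of $F_e$ of degree at least $d$, other than $A$, is a lift of some $B(-R)$ with $\deg R\leq2m$. The spans of such divisors fill a set of dimension at most $4m-1<\dim P_z$. Thus for general $e$ the bundle $F_e$ is stable and $A$ is its only maximal line subbundle. Hence $F_e$ determines $z$ and $e$, and $\widehat\psi$ is generically injective on each component of $E_d$.

\textbf{Step 3: the hyperplane section.} Let $q$ be a general point of a component of $\{\vartheta_N=0\}$, which has dimension $2g-4$ in $Y$. No three of the $q_i$ coincide, since that condition has codimension two. The configurations with a quotient (\ref{quot}) of degree at most $g$ and $\varphi$ non-constant form a set of dimension at most $\rho_g=g-2$. So $F_q$ is stable. The form $\vartheta_N$ is multilinear, hence square free, so its matrix has corank one at $q$. This gives $h^0(F_q)=3$.

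We claim that $\bigwedge^2H^0(F_q)\to H^0(\cO_C(N))$ is injective. Otherwise two independent sections lie in a line subbundle, whose degree is at least $\operatorname{gon}(C)\geq3$. Their span contains a non-zero $v\in V$, which then has at least three zeros. But the zeros of $v$, as a section of $F_q$, are simple and are the points $p_i$ with $q_i=[v]$. This contradiction proves the claim.

Therefore $V$ is the only plane in $H^0(F_q)$ whose determinant has divisor $N$, and $F_q$ determines $q\in Y$.
\end{proof}

\begin{remark}\label{four}
For $g=4$ the locus $Z_3$ consists of the two images of $N$ under the trigonal pencils. So $\tS_N$ is a small contraction of the blow-up of $\cM_{0,8}^{GIT}$ at two points. As $H^5=40$ \cite{BM}, the fiber $S_N$ has degree $38$.
\end{remark}

\section{A Torelli theorem for the fibers}

We keep the assumptions of Theorem \ref{blowup} (ii). The polarization of the fiber is intrinsic.

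\begin{proposition}\label{picS}
$\pic(\tS_N)=\ZZ\cL$.
\end{proposition}

\begin{proof}
The group $\pic(\tS_N)$ injects into $\pic(\hY)$, which is generated by $H$ and the components of the $E_d$. After subtracting a multiple of $\cL$, a class from $\tS_N$ becomes a combination of these components that has degree zero on all contracted curves. For each component $E'$ of $E_d$ we shall find a contracted curve on which $E'$ has non-zero degree, while all other components of the $E_j$ with $j\leq d$ have degree zero. Descending induction on $d$ then shows that the combination vanishes.

Let $z$ be a general point of the image of $E'$ in $Y$. Its divisor $G$ is zero.

If $d=g-1$, start from $z$ and move only $q_1$. For $q_1\neq\varphi(p_1)$, formula (\ref{quot}) shows that $F_q$ is an extension of $A(p_1)$ by $B(-p_1)$, both of degree $g$. So this curve meets $Z_{g-1}$ only at $z$, and its strict transform is contracted.

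If $m=g-d\geq2$, the non-semistable points of $P_z$ fill the variety of $(m-1)$-secant spaces of $C$. It has dimension at most $2m-3<\dim P_z$, so it is strictly smaller than the next secant variety. Hence there is a divisor $R$ of degree $m$ whose span contains a semistable point. Take a line in $\langle R\rangle$ through that point. Its semistable points are all S-equivalent to $A(R)\oplus B(-R)$, so its strict transform is contracted. By the projection formula $E'$ has degree $-1$ on it, and the other components in question have degree zero.
\end{proof}

\begin{proposition}\label{recover}
The variety $\tS_N$ determines the subsets $Z_d\subset\cM_{0,2g}^{GIT}$, up to a common permutation of the $2g$ points.
\end{proposition}

\begin{proof}
An isomorphism $\tS_N\to\tS_{N'}$ preserves $\cL$, by Proposition \ref{picS}. By Theorem \ref{blowup} it induces a map $\hY\dashrightarrow\hY'$ that is an isomorphism in codimension one. We have $K_{\hY}=-2H+\sum(3g-2-2d)E_d$, so
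$$K_{\hY}+2\widehat\psi^*\cL=(g-2)\sum_dE_d.$$
The right hand side is exceptional over $Y$, hence it is the only effective divisor in its class. Our map therefore preserves $\sum E_d$, and it induces a self-map of $Y$ that is an isomorphism in codimension one. As $-K_Y$ is ample, this is an automorphism, that is, a permutation. It matches the images in $Y$ of the exceptional components. These images are the closures of the components of the sets $Z_d\setminus Z_{d-1}$, and their dimension $\rho_d$ determines $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torelli}]
By Proposition \ref{recover}, we must recover $(C,N)$ from the sets $Z_d\subset Y$.

\textbf{The case $g\geq6$.} Here $\gamma=\operatorname{gon}(C)\leq g-2$. Take $z\in Z_\gamma$, and let $P_z$ be the fiber over $z$ of the blow-up of $Z_\gamma$. The strict transform of $Z_{\gamma+1}$ is the second center. So it meets $P_z$ in the set of those $e$ for which $F_e$ has type $\gamma+1$, that is, for which some $B(-y)$ lifts to $F_e$. This set is the image of $C$, which is embedded because $\deg(B\otimes A^{-1})\geq4$. Since $\gamma$ is minimal, $G=0$. By Lemma \ref{petri}, the point $p_i\in C\subset P_z$ is the normal direction in which only $q_i$ moves. This recovers $(C,N)$.

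\textbf{The case $g=5$.} The canonical curve is the intersection of a net of quadrics. Since $C$ is a Petri curve, all singular members have rank 4, and they form a smooth plane quintic $\Sigma$. Their rulings give an \'etale double cover $W^1_4\to\Sigma$, with involution $\iota(A)=K\otimes A^{-1}$ \cite[Ch.~VI, Ex.~F]{ACGH}. The tangent hyperplanes of the quadric attached to $A$ are the decomposable elements of
$$H^0(A)\otimes H^0(\iota A)\subset H^0(K).$$

The quotient $A$ defines a bijective morphism of smooth curves $Z_4\to W^1_4$, hence an isomorphism. Let $\mathcal P\to Z_4$ be the restriction of the universal $\PP^1$-bundle over the stable part of $Y$, with its sections $q_1,\dots,q_{10}$. Its fiber over $A$ is the pencil $|A|$. Each $y\in C$ gives a section $s_y$, which picks the divisor through $y$, and $s_{p_i}=q_i$. We claim that every section $s$ numerically equivalent to $q_1$ equals $s_y$ for a unique $y\in C$.

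The map $A\mapsto s(A)+s(\iota A)$ descends to a morphism $h:\Sigma\to|K|$. The hyperplane of canonical divisors through $y$ has degree $2\,s\cdot s_y$ on $Z_4$. So $\deg h^*\cO(1)$ depends only on the numerical class of $s$. For $s=s_y$ we have $h(Q)=Q(y,\cdot)$, and the degree is 5. The only base point free line bundle of degree 5 on a smooth plane quintic is $\cO_\Sigma(1)$: five points that move in a pencil impose dependent conditions on conics, so four are collinear, and the fifth is a base point unless it lies on the same line. Hence $h$ is induced by a linear map from the net to $H^0(K)$.

On the net $\PP^2$, the quadrics define a map
$$H^0(K)^*\otimes\cO\to H^0(K)\otimes\cO(1),$$
whose cokernel is a line bundle on $\Sigma$. For $Q\in\Sigma$, the form $h(Q)$ lies in the image of $Q$. So $h$ maps to zero in the cokernel, and $h(Q)=Q(y,\cdot)$ for a unique point $y\in|K|^*$. Since $h(Q)$ is tangent to $Q$, we get $Q(y,y)=0$ for all $Q\in\Sigma$, that is, $y\in C$. A decomposable tensor determines its factors, so $s=s_y$. The claim follows.

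If $(C',N')$ gives the same $Z_4$, the claim shows that the closed set $\{(y,y'):s_y=s'_{y'}\}$ projects bijectively to $C$ and to $C'$. It is the graph of an isomorphism that sends $p_i$ to $p_i'$.

\textbf{The case $g\leq4$.} For $g\leq3$ all the varieties $\tS_N$ are isomorphic to $Y$, by Theorem \ref{three}. For $g=4$, Theorem \ref{blowup} and Remark \ref{four} show that $\tS_N$ depends only on the eight points $N\subset C\subset\PP^1\times\PP^1$. The curves of type $(3,3)$ through them form a linear system of dimension at least 7, whose general member is a Petri curve. Isomorphisms between such curves extend to the quadric, whose automorphism group has dimension 6. So these curves are not all isomorphic.
\end{proof}

\section{The generic fiber}

Let $\Gamma$ be a finite group. A $\Gamma$-lattice is \emph{invertible} if it is a direct summand of a permutation lattice. Every $\Gamma$-lattice $\Lambda$ has a flasque resolution
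\begin{equation}\label{flasque}
0\to\Lambda\to P\to\Phi\to0,
\end{equation}
in which $P$ is a permutation lattice and $H^1(\Gamma',\Phi^*)=0$ for all subgroups $\Gamma'$. The lattice $\Phi$ is unique up to adding permutation lattices. A torus split by a Galois extension with group $\Gamma$, with character lattice $\Lambda$, is retract rational if and only if $\Phi$ is invertible \cite{Sa,CTS}. This property of $\Lambda$ passes to direct summands.

For a finite $\Gamma$-set $\Omega$, let $I_\Omega$ be the kernel of the augmentation $\ZZ[\Omega]\to\ZZ$. Lattices closely related to those of the next lemma were studied by Endo \cite{En}.

\begin{lemma}\label{lattice}
Let $p$ be a prime, and let $\Gamma_1,\Gamma_2,\Gamma_3$ be distinct subgroups of order $p$ of $\Gamma=(\ZZ/p)^2$. Let $\Omega_1=\Gamma/\Gamma_1$. Let $\Omega_2=\Gamma/\Gamma_2$ if $p$ is odd, and $\Omega_2=\Gamma/\Gamma_2\sqcup\Gamma/\Gamma_3$ if $p=2$. Then, for $\Lambda=I_{\Omega_1}\otimes I_{\Omega_2}$, the lattice $\Phi$ is not invertible.
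\end{lemma}

\begin{proof}
Let $p=2$. In the exact sequence
$$0\to\Lambda\to\ZZ[\Omega_1\times\Omega_2]\to I_{\Omega_1\sqcup\Omega_2}\to0$$
the middle term is a free $\ZZ[\Gamma]$-module. So $H^2(\Gamma',\Lambda)=H^1(\Gamma',I_{\Omega_1\sqcup\Omega_2})$ is cyclic, of order the greatest common divisor of the lengths of the $\Gamma'$-orbits. It is non-zero for $\Gamma'=\Gamma$, and zero for every cyclic $\Gamma'$. If $\Phi$ were invertible, $H^2(\Gamma,\Lambda)$ would inject into $H^2(\Gamma,P)$. This is impossible, since the latter group is detected by cyclic subgroups.

Let $p$ be odd. Write $M=\Lambda^*=J_1\otimes J_2$, with $J_i=I_{\Omega_i}^*$. Then $M^{\Gamma_1}=0$. Choose a map $P'\to M$ that is surjective on the invariants of every subgroup, where $P'$ is a sum of lattices $\ZZ[\Gamma/\Gamma']$ with $M^{\Gamma'}\neq0$. Its dual is a flasque resolution, so we may take its kernel to be $\Phi^*$. None of these subgroups $\Gamma'$ contains $\Gamma_1$, so $P'$ is free over $\ZZ[\Gamma_1]$. Hence, as modules over $\Gamma/\Gamma_1$,
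$$\widehat H^0(\Gamma_1,\Phi^*)\cong\widehat H^{-1}(\Gamma_1,M)=M_{\Gamma_1}=J_1/pJ_1.$$
This is a single Jordan block of size $p-1$. For a permutation lattice, on the other hand, $\widehat H^0(\Gamma_1,\ZZ[\Omega])=\mathbb F_p[\Omega^{\Gamma_1}]$ has only blocks of size 1 or $p$. So $\Phi^*$ is not invertible, and neither is $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
For $(r,g)=(2,2)$ the map $p_D$ is the projection of $\PP^3$ from a point, and its generic fiber is rational. Assume that $(r,g)\neq(2,2)$. Let $k=\CC(|rD|)$, and let $k'$ be the splitting field of the generic divisor.

Choose a prime $p$ dividing $r$, and use the notation of Lemma \ref{lattice}. Let $\Omega_1'$ be the union of $r/p$ copies of $\Omega_1$. Let $\Omega_2'$ be a $\Gamma$-set with $n-r$ elements, obtained from $\Omega_2$ by adding copies of $\Gamma/\Gamma_2$. This is possible because $n-r\geq4$ when $p=2$. The action on $\Omega_1'\sqcup\Omega_2'$ embeds $\Gamma$ in the symmetric group on $n$ letters.

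We claim that, after relabeling, $\Gamma\subset\operatorname{Gal}(k'/k)$. If $|rD|$ maps $C$ birationally onto its image, the Galois group is the full symmetric group \cite[Ch.~III, \S1]{ACGH}. This is the case for $r\geq3$, where $rD$ is very ample. Otherwise $r=2$, and $|2D|$ maps $C$ onto a non-degenerate curve of degree at most $g$ in $\PP^g$. Then $C$ is a double cover of a rational normal curve, and the generic divisor is a sum of $g$ independent fibers of this cover. So the Galois group contains $g$ disjoint transpositions. All orbits of $\Gamma$ have length 2, and the claim follows.

Over the reduced divisors, the Quot scheme of Section 3 is the twist of $X$ by the cover that orders the points. Hence the generic fiber, after extension of scalars to $k_1=(k')^\Gamma$, has function field $(k'(X)^{PGL(V)})^\Gamma$, where $\Gamma$ acts on $k'$ and permutes the factors of $X$.

Write the vectors indexed by $\Omega_2'$ in the basis indexed by $\Omega_1'$. This identifies $X/PGL(V)$, birationally and equivariantly, with the torus of $r\times(n-r)$ matrices with non-zero entries modulo rescaling of rows and columns. So over $k_1$ the generic fiber is birational to the torus with character lattice $I_{\Omega_1'}\otimes I_{\Omega_2'}$. Each $\Omega_i'$ retracts equivariantly onto $\Omega_i$, so the lattice of Lemma \ref{lattice} is a direct summand of this one. Thus the generic fiber is not retract rational over $k_1$, and therefore not over $k$.
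\end{proof}

\end{document}
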